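\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,text={15cm,23cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\setlist{parsep=0pt,topsep=2pt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Mod}{\mathrm{Mod}_\omega}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\guard}[2]{\{#1\mid #2\}}
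\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{\sffamily\bfseries CIC + EM $\boldsymbol{\equiv}$ CIC + choice:\\[0.3ex]
\normalfont\sffamily\large the strength of type theory with excluded middle,\\
and the loss of $\omega$-models without it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carneiro proved the consistency of $\ZF$ in the type theory of Lean from
excluded middle, with two universes and no choice. We strengthen the
conclusion and show that the hypothesis cannot be removed from the
construction of a model. With excluded middle, $n+2$ universes give a
transitive model of $\ZFC$ with $n$ inaccessible cardinals, and this number is
optimal. Second-order Replacement can be assumed at every level without
proving new $\Pi^1_4$ sentences. With all its universes the theory has the same
$\Pi^1_4$ theorems as Lean with choice. Without excluded middle, no number of
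universes proves that $\ZF$ has an $\omega$-model, even under a double negation
and even with propositional extensionality, quotients and unique choice. The
proof uses a realizability model whose height is a recursive ordinal.
Whether the bare sentence $\Con(\ZF)$ needs excluded middle remains open.
\end{abstract}

\section{Introduction}

\paragraph{The question.}
Write $T_n$ for the type theory of Lean with the universes
$\Prop,\Type_0,\dots,\Type_n$ and no axioms, and $T$ for the union of these
theories. Write $\ZFC_n$ for $\ZFC$ with $n$ inaccessible cardinals, and $Z$ for
the union of the $\ZFC_n$. Carneiro \cite{carneiro26} showed that $T_1$ derives
$\Con(\ZF)$ from excluded middle, $\EM$. His proof produces a model, which is
either the type $\V$ of sets-as-trees or one of its levels $V_\rho$. Does each
further universe contribute an inaccessible cardinal, as it does with choice?
And can a model be found without excluded middle?

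\paragraph{Earlier work.}
With choice, $T$ is equiconsistent with $Z$ \cite{werner97,carneiro19}; see also
\cite{kirstsmolka19,bresolin26}. Carneiro expects excluded middle to suffice
for this, and asks whether it does \cite[Question~9.1]{carneiro26}. He also
reduces the hypothesis of his theorem to $\neg\neg\forall x.\,\Acc_\in x$, where
membership is read with double negations, and asks whether $T$ proves that
statement, or $\Con(\ZF)$ itself \cite[Question~8.1]{carneiro26}.

The second question has a counterpart in intuitionistic set theory. Friedman
\cite{friedman73} interprets $\ZF$ in $\IZF$, which has Collection. Friedman and
\v{S}\v{c}edrov \cite{friedmanscedrov85} separate $\IZF$ from its version $\IZF_R$
with Replacement, both by the existence property and by their provably
recursive functions. This is the closest precedent we know for
Theorem~\ref{thm:noem} below. It concerns a theory without universes, whereas
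$T$ has infinitely many.

\paragraph{The result.}
For $i<n$ let $\V_i$ be the type of trees with index types in $\Type_i$.
\emph{Full Replacement} is Replacement for all $\Prop$-valued relations. In
sentences of second-order arithmetic, set variables range over $\N\to\Prop$.

\begin{theorem}\label{thm:em}
For $n\ge1$, the theory $T_n+\EM$ proves that one of the following holds.
\begin{enumerate}
\item Every $\V_i$ with $i<n$ satisfies full Replacement.
\item Some $\V_i$ has, for every $k$, a level $V_\rho\models\ZF$ in which $L[r]$ has
at least $k$ inaccessible cardinals for every $r\subseteq\omega$.
\end{enumerate}
This has the following consequences.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T_n+\EM$ proves that $\ZFC_{n-1}$ has a transitive class model, and hence
proves $\Con(\ZFC_{n-1})$. If $\ZFC_n$ is consistent, it does not prove
$\Con(\ZFC_n)$.
\item Adding full Replacement for all the $\V_i$ to $T_n+\EM$ proves no new
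$\Pi^1_4$ sentence. In particular $T_1+\EM$ proves the consistency of
Morse--Kelley class theory without choice.
\item $T+\EM$, $T$ with Lean's axioms including choice, and $Z$ prove the same
$\Pi^1_4$ sentences. In particular they are equiconsistent.
\end{enumerate}
\end{theorem}

Part (c) answers Question~9.1 of \cite{carneiro26}, and (b) strengthens the main
theorem there already for two universes. One would like to remove $\EM$ as
well. For the existence of models this is impossible. Let $T^+$ be $T$ with
propositional extensionality, quotients and unique choice.

\begin{theorem}\label{thm:noem}
Suppose that $Z$ has a transitive model.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a finite fragment $\ZF_0$ of $\ZF$ such that $T^+$ does not prove
that $\ZF_0$ has an $\omega$-model, even when satisfaction is read negatively
and the statement is doubly negated.
\item If $T^+$ proves the negative translation of a sentence of second-order
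arithmetic, then that sentence holds in every $\omega$-model of $\ZF$.
\item $T^+$ does not prove $\neg\neg\forall x{:}\V_0.\ \Acc_\in x$ for the
doubly negated membership.
\end{enumerate}
\end{theorem}

The models in (a) may be carried by any type in any universe. Part (c) answers
the first half of Question~8.1 of \cite{carneiro26}.

\paragraph{The mechanism.}
Theorem~\ref{thm:em} uses Carneiro's recursion on accessibility, which computes
ordinals from their descriptions until it meets an obstruction. We restart the
recursion above any given ordinal. Replacement can then fail only if there are
unboundedly many obstructions, and we arrange that each of them is
inaccessible in $L$.

For Theorem~\ref{thm:noem} we build a realizability model in which each set
carries a \emph{shadow}, a closed term of $Z$ that provably bounds it.
Provable comparison of ranks is a recursively enumerable well-founded
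relation, so the model has recursive height and can be built inside every
$\omega$-model of $\ZF$. The difficulty is to validate Replacement in so short a
model, since a witness may have an arbitrarily large shadow. We use the
realizer of its \emph{uniqueness} to prune it to an equal witness with a small
shadow.

\paragraph{What is not proved.}
We do not decide whether $T$ proves $\Con(\ZF)$. Theorem~\ref{thm:noem} rules out
every proof that passes through an $\omega$-model. Unlike the main theorem of
\cite{carneiro26}, the results here have not been formalized.

\section{Sets as trees, types as sets}\label{sec:sets}

\paragraph{The type theory.}
In $T_n$ the top sort $\Type_n$ is not itself a term, and the motive of an
eliminator is a type with free variables. The type formers are $\Pi$, $\Sigma$,
finite sums, $\N$, $W$-types and universe lifting. The impredicative,
proof-irrelevant sort $\Prop$ has the usual connectives, equality and $\Acc$.
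Falsity, equality and $\Acc$ eliminate into types. For the reduction of Lean's
inductive types to these formers see \cite{carneiro19}.

\paragraph{Sets as trees.}
For $i<n$ the type $\V_i:\Type_{i+1}$ has one constructor, which takes
$A:\Type_i$ and $A\to\V_i$ \cite{aczel78}. A tree $x$ has an index type $\bar x$ and
subtrees $x_j$. Equality of sets is bisimilarity $\approx$.

We recall the following from \cite[Sections 2 and 6]{carneiro26}. The type
satisfies Zermelo set theory, with Separation and $\in$-induction for all
predicates. Unions of small families, the successor $x+1$, $\rk x$ and $V_x$ are
given by terms. So is the guard $\guard tp=\bigcup_{h:p}t\,h$, for a proposition
$p$ and $t:p\to\V_i$. Satisfaction in a class is defined by recursion on
formulas. Under $\EM$ the ordinals are linearly ordered, classical logic is
sound for satisfaction, and for a limit $\eta>\omega$ the level $V_\eta$ satisfies
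all axioms of $\ZF$ except possibly Replacement.

Full Replacement says: if $\varphi:\V_i\to\V_i\to\Prop$ respects $\approx$ and is
functional on $s$, then some set contains its values on $s$.

\paragraph{Types as sets.}
$\IZF_R$ is intuitionistic set theory with Extensionality, Pairing, Union, Power
set, Infinity, Separation, $\in$-induction, and Replacement in the form
\[\forall x{\in}a\,\exists!y\,\varphi\ \to\ \exists b\,\forall x{\in}a\,\exists y{\in}b\,\varphi .\]
A set is \emph{supertransitive} if it contains all elements and all subsets of
its elements. A \emph{universe} is a supertransitive set $U$ such that
$\omega\in U$, any two elements of $U$ belong to a supertransitive $s\in U$, and
every function from an element of $U$ into $U$ has its range in $U$. By
Separation, a universe is closed under pairs, unions and power sets. Let
$\IZF_R^\omega$ be $\IZF_R$ with constants for universes $U_0\in U_1\in\cdots$; compare
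\cite{moczydlowski07}.

\begin{lemma}\label{lem:sets}
$T^+$ has an interpretation in $\IZF_R^\omega$ in which $\N$ is $\omega$, $\Prop$ is
$\mathcal P(\{\emptyset\})$, and the connectives and quantifiers have their
set-theoretic meaning. Likewise $T_n$ with Lean's axioms has such an
interpretation in $\ZFC_n$.
\end{lemma}
\begin{proof}
This is the standard interpretation \cite{aczel99,barras10,leewerner11}. We list
its clauses to show that the first claim needs neither excluded middle nor
Collection.

Interpret $\Type_i$ by $U_i$ and every proof by $\emptyset$. Code a function $f$ by
its trace $\{(x,y):y\in f(x)\}$. Then a product of subsets of $\{\emptyset\}$ is again
such a subset, with no case distinction. If $A\in U_i$ and $B:A\to U_i$, then
$\bigcup_{a\in A}B(a)\in U_i$, so sums and products stay in $U_i$. Code a tree of a
$W$-type by its set of finite labelled paths. The constructor is injective on
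these codes, and the $W$-type is the least set closed under it, obtained by
Separation from a power set in $U_i$.

Equality is set equality, and $\Acc$ is the least predicate closed under its
constructor. For $W$ and $\Acc$, the graph of a recursion is the least relation
closed under the step. It is total and single-valued by the corresponding
induction. Quotients are sets of equivalence classes, unique choice takes the
union of a singleton, and propositional extensionality is Extensionality.

For the second claim, let $U_i=V_{\kappa_i}$ for the inaccessibles
$\kappa_0<\dots<\kappa_{n-1}$. Interpret the types of sort $\Type_n$ by arbitrary
sets, and choice by a well-ordering, as in \cite{werner97,carneiro19}.
\end{proof}

\section{Describing ordinals}\label{sec:desc}

In this section and the next we work in $T_n+\EM$, and $\V$ is any one of the
$\V_i$.

\paragraph{The idea.}
The materializing recursion of \cite{carneiro26} computes an ordinal $\eta$ in
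two steps. It first computes a smaller ordinal $\nu$, and then a cofinal family
below $\eta$ whose members have names in $V_\nu$. If we already hold a term
$\delta\ge\eta$, no recursion is needed, because Separation cuts $\eta$ out of
$\delta$. So names are only required above $\delta$. We also shorten the argument
by recursing on the descriptions themselves instead of on paths.

\begin{definition}
A \emph{rule} is a relation $c(\eta,w,\xi)$ on $\V$ that respects $\approx$, implies
$\xi\in\eta$, and determines $\xi$ up to $\approx$ from $\eta$ and $w$. An ordinal $\eta$
is \emph{reached from $\nu$} if for every $\zeta\in\eta$ there are $w\in V_\nu$ and
$\xi\ge\zeta$ with $c(\eta,w,\xi)$. It is \emph{reachable} if it is reached from some
$\nu\in\eta$. A predicate $P:\V\to\Prop$ \emph{specifies} $x$ if
$\forall y\,(P\,y\leftrightarrow y\approx x)$.
\end{definition}

\begin{lemma}\label{lem:desc}
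Let $c$ be a rule and $\delta$ an ordinal such that every ordinal above $\delta$ is
reachable. There is $F:(\V\to\Prop)\to\V$ with $F(P)\approx\eta$ whenever $P$
specifies an ordinal $\eta$. Hence $\V$ satisfies full Replacement.
\end{lemma}
\begin{proof}
Put $P'\lhd P$ if $P'$ and $P$ specify sets $x'$ and $x$ with $x'\in x$. By
$\in$-induction on $x$, every predicate specifying $x$ is $\lhd$-accessible. All
predecessors of a predicate specify sets, so every predicate is accessible.
Define
\begin{align*}
P^\ast\,\nu&:\iff\exists\eta.\ P\,\eta\ \wedge\ \nu\text{ is the least element of $\eta$
 from which $\eta$ is reached},\\
P^w\,\xi&:\iff\exists\eta.\ P\,\eta\ \wedge\ c(\eta,w,\xi).
\end{align*}
By recursion on $\lhd$, with the abbreviations $G=\guard{F(P^\ast)}{P^\ast\lhd P}$
and $D=V_G$, let
\[F(P):=\{x\in\delta:\exists\eta.\ P\,\eta\wedge x\in\eta\}\ \cup\
 \bigcup_{j:\bar D}\guard{F(P^{D_j})+1}{P^{D_j}\lhd P}.\]
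The guards supply the proofs that the recursive calls need.

Suppose that $P$ specifies the ordinal $\eta$, and argue by induction on $\eta$.
The first part of $F(P)$ is $\delta\cap\eta$. If $P^w\lhd P$, then $P^w$ specifies an
element of $\eta$, and $F(P^w)$ is that element. So $F(P)\subseteq\eta$, with equality
if $\eta\le\delta$.

If $\eta>\delta$, then $P^\ast$ specifies some $\nu\in\eta$ from which $\eta$ is
reached, and $G\approx\nu$. For $\zeta\in\eta$ there are thus $j$ and $\xi\ge\zeta$ with
$c(\eta,D_j,\xi)$. Then $P^{D_j}$ specifies $\xi$, and $\zeta\in\xi+1\subseteq F(P)$.

Finally let $\varphi$ be functional on $s$, and let $P_j\,\xi$ say that
$\xi\approx\rk y$ for some $y$ with $\varphi(s_j,y)$. All values of $\varphi$ on $s$ lie in
$V_\theta$, where $\theta=\bigcup_{j:\bar s}(F(P_j)+1)$.
\end{proof}

\section{A rule for inaccessibles}\label{sec:rule}

We use three kinds of names. The second is a form of Carneiro's definability
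rule. The third selects a cofinal map by the canonical well-order of $L[r]$, an
idea which he mentions for $L$ \cite[Section~5]{carneiro26}. We use $L[r]$ only
inside models of $\ZF$, where its theory is standard \cite{jech03}.

\begin{definition}
Let $c(\eta,w,\xi)$ hold if $\eta$ is an ordinal, $\xi\in\eta$, and one of the
following applies.
\begin{enumerate}
\item $w\approx\emptyset$ and $\eta\approx\xi+1$.
\item $w\approx\pair{0,\ulcorner\varphi\urcorner,p}$ with $p\in V_\eta$, exactly one
$y\in V_\eta$ satisfies $V_\eta\models\varphi(p,y)$, and $\xi\approx\rk y$.
\item $w\approx\pair{1,r,\zeta}$ with $r\subseteq\omega$, and there is $\rho>\eta$ such that
$V_\rho$ satisfies $\ZF$ and ``$\eta$ is singular in $L[r]$''. In the least such
$V_\rho$ we have $\xi=f(\zeta)$, where $f$ is the $<_{L[r]}$-least cofinal map from
$\operatorname{cf}^{L[r]}(\eta)$ to $\eta$.
\end{enumerate}
\end{definition}

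The three cases have different names $w$, so this is a rule.

\begin{lemma}\label{lem:unreach}
If $\eta>\omega$ is not reachable, then $V_\eta\models\ZF$. If also $\rho>\eta$ and
$V_\rho\models\ZF$, then $V_\rho$ satisfies that $\eta$ is inaccessible in $L[r]$ for
every $r\subseteq\omega$.
\end{lemma}
\begin{proof}
By case (1) a successor above $\omega$ is reached from $1$, so $\eta$ is a limit.
Let a formula with parameters $p$ be functional on $a$ in $V_\eta$. For $x\in a$, the
rank of the value at $x$ has a name $\pair{0,\ulcorner\varphi\urcorner,\pair{x,p}}$. All
these names lie in one $V_\nu$ with $\nu<\eta$. Since $\eta$ is not reached from
$\nu$, the ranks are bounded below $\eta$. So $V_\eta$ satisfies Replacement.

The cardinals of $V_\eta$ are unbounded in $\eta$. They remain cardinals in $V_\rho$,
since a bijection between ordinals below $\eta$ lies in $V_\eta$. Hence $\eta$ is a
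limit cardinal of $L[r]^{V_\rho}$. If it were singular there, case (3) would give
a cofinal family with names $\pair{1,r,\zeta}$ and with $\zeta$ bounded below $\eta$,
and $\eta$ would be reachable. So it is regular, and it is inaccessible because
$L[r]$ satisfies GCH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:em}]
Let $I_k$ be the sentence ``for every $r\subseteq\omega$, $L[r]$ has at least $k$
inaccessible cardinals''. If the unreachable ordinals are bounded in every
$\V_i$, then Lemma~\ref{lem:desc} gives alternative (1). Otherwise some $\V_i$ has,
for every $k$, unreachable ordinals $\omega<\eta_1<\dots<\eta_k<\rho$. Then
$V_\rho\models\ZF+I_k$ by Lemma~\ref{lem:unreach}, which is alternative (2).

In either case there is a transitive class $M\supseteq V_{\omega+1}$ with
$M\models\ZF+I_{n-1}$. In case (2) take a level. In case (1) take $M=\V_{n-1}$, and
find the inaccessibles as follows. For $i<n-1$, lifting index types gives a map
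$\V_i\to\V_{n-1}$ that preserves and reflects $\approx$ and $\in$. Its image is a set
$W_i$, because $\V_i:\Type_{i+1}$. This set is supertransitive, by Separation in
$\V_i$, and $W_i\in W_{i+1}$ for $i<n-2$. Let $\theta_i$ be the set of ordinals in $W_i$.
Full Replacement for $\V_i$ shows that $W_i\models\ZF$ and that no map in $M$ from a
smaller ordinal is cofinal in $\theta_i$. So $\omega<\theta_0<\dots<\theta_{n-2}$ are
regular limit cardinals in $M$, and hence inaccessible in each $L[r]^M$.

(a) The class $L^M$ is a model of $\ZFC_{n-1}$. A proof of $\Con(\ZFC_n)$ in $T_n+\EM$
would give one in $\ZFC_n$ by Lemma~\ref{lem:sets}, contrary to G\"odel's theorem.

For (b) and (c), suppose that $\ZFC_k$ proves $\chi=\forall r\,\psi(r)$, where $\psi$ is
$\Sigma^1_3$. Then $\ZF+I_k$ proves $\chi$ too. Indeed $\psi(r)$ holds in $L[r]$, and
$\Sigma^1_3$ statements pass upwards from $L[r]$ by Shoenfield's absoluteness
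theorem. Moreover, a transitive model containing $V_{\omega+1}$ is correct for
second-order arithmetic, since every predicate on $\N$ defines one of its sets.
So, in the type theory, $\chi$ follows from the existence of such a model of
$\ZF+I_k$.

(b) Let $\chi$ follow from full Replacement in $T_n+\EM$. Choice implies full
Replacement, so $\ZFC_n\vdash\chi$. Now argue in $T_n+\EM$. In case (1) use the
given proof, and in case (2) use the preceding paragraph with $k=n$. Under full
Replacement, $\V_0$ with its $\approx$-invariant predicates is a model of
Morse--Kelley theory, which gives the last claim.

(c) Lean's axioms imply $\EM$, and their $\Pi^1_4$ consequences are provable in $Z$
by Lemma~\ref{lem:sets}. A $\Pi^1_4$ theorem of $\ZFC_k$ is provable in $T_{k+1}+\EM$,
using the model $M$.
\end{proof}

\section{Realizability with shadows}\label{sec:real}

\paragraph{The idea.}
We start from realizability for set theory \cite{mccarty86}. As in modified
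realizability \cite{kreisel62,vanoosten97}, a realizer must also behave well on
inputs that are not realizers, where it may raise an exception. We call this
\emph{safety}. Safety refers to a hierarchy of sets inside $Z$, and we require
it to be \emph{provable} in $Z$, much as Myhill's proof of the existence property
\cite{myhill73} attaches a provability condition to every clause. The large
cardinals then occur only inside provability statements.

\paragraph{The metatheory.}
A \emph{closed term} is a formula with one free variable, taken to denote the
unique set that satisfies it, or $\emptyset$ if there is no unique such set. Let
$\kappa_i$ be the term for the $i$th inaccessible. Put
\[s\prec t\quad:\iff\quad Z\vdash\rk s<\rk t .\]
This relation is recursively enumerable. Let $\WF$ be the $\Pi^1_1$ sentence that
it is well-founded. If $Z$ has a transitive model then $\WF$ is true, as one sees
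by evaluating the terms in that model. Until the proof of
Theorem~\ref{thm:noem} we work in $\ZF+\WF$.

Write $e\cdot u$ for Kleene application, and $\pair{e_0,e_1}=e$ for a pairing of
numbers. Choose the numberings so that $0\cdot u=0$ and $\pair{0,0}=0$. Write $[t]$
for $t+1$. We regard $0$ as an exception and $[t]$ as a returned value. By
convention, \emph{a program that expects a value $[t]$ and receives $0$ returns
$0$}.

\begin{definition}
In $Z$, a \emph{shadow} is a set of pairs $(m,y)$, its \emph{entries}, where
$m\in\omega$ and $y$ is a shadow. Its \emph{depth} is
$d(x)=\sup\{d(y)+1:(m,y)\in x\}$.

In the metatheory, a \emph{name} $a$ consists of a closed term $\hat a$, which $Z$
proves to be a shadow, and a set of \emph{entries} $(m,c)$, where $c$ is a name and
$Z\vdash(m,\hat c)\in\hat a$.
\end{definition}

The entries of a name satisfy $\hat c\prec\hat a$. So the names with a given term
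form a set, by recursion on $\prec$. As there are countably many terms, \emph{all
names form a set}. This is the use we make of $\WF$.

We treat bounded quantifiers as primitive, and unfold atomic formulas by
recursion on the parameters:
\[a\in b\ \text{ as }\ \exists x{\in}b\,(a=x),\qquad
a=b\ \text{ as }\ (\forall x{\in}a\ x\in b)\wedge(\forall x{\in}b\ x\in a).\]

\begin{definition}\label{def:real}
Consider the following clauses for a relation $e\rhd\varphi$.
\[\begin{array}{ll}
e\rhd\varphi\wedge\psi& e_0\rhd\varphi\text{ and }e_1\rhd\psi\\
e\rhd\varphi\to\psi& e\cdot u\text{ is defined and }e\cdot u\rhd\psi,\text{ whenever }u\rhd\varphi\\
e\rhd\forall x\,\varphi& e\rhd\varphi(a)\text{ for every }a\\
e\rhd\forall x{\in}a\,\varphi& e\cdot m\text{ is defined and }e\cdot m\rhd\varphi(c),
 \text{ for every entry $(m,c)$ of }a\\[0.7ex]
e\rhd\bot&\text{never}\\
e\rhd\varphi_0\vee\varphi_1& e=[\pair{j,t}]\text{ with $j\le1$ and }t\rhd\varphi_j\\
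e\rhd\exists x\,\varphi& e=[t]\text{ with }t\rhd\varphi(a)\text{ for some }a\\
e\rhd\exists x{\in}a\,\varphi& e=[\pair{m,t}]\text{ with }t\rhd\varphi(c)
 \text{ for some entry $(m,c)$ of }a
\end{array}\]
The formula ``$e$ is \emph{safe} for $\varphi$'' of $Z$ is given by these clauses
over shadows, except that the last four also allow $e=0$.

The relation $e\Vdash\varphi$, read ``$e$ \emph{realizes} $\varphi$'', is given by these
clauses over names, except that each of them also requires $Z$ to prove that $e$
is safe for $\varphi$, with every parameter $a$ replaced by $\hat a$. A formula
\emph{holds} if some number realizes it.
\end{definition}

By induction on formulas, $0$ is provably safe for every formula. On the other
hand $\bot$ does not hold. Since the names form a set, $\Vdash$ is a single
relation of the metatheory.

\paragraph{Checking a realizer.}
Each verification below is read twice. The first reading is a proof in $Z$ of
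safety, for all shadows. The second checks the clauses for names. The convention
on exceptions covers the extra cases of the first reading, because $0$ is always
safe. No exception arises in the second.

The provability conditions of the second reading come from the first. They pass
down through $\wedge$, $\to$ and $\forall$, because $Z$ verifies terminating
computations and proves the instances of its theorems at closed terms. At an
existential quantifier we take a name whose term is the witness of the first
reading, formed from the terms of the names at hand. We write $\rhd$ in
statements meant in both readings.

\begin{lemma}\label{lem:logic}
The formulas that hold are closed under intuitionistic logic with equality.
Extensionality holds, and the bounded quantifiers are equivalent to their usual
expansions. For each $\varphi$ there is a program $\sigma_\varphi$ such that $r\rhd a=b$
and $t\rhd\varphi(a)$ imply $\sigma_\varphi(r,t)\rhd\varphi(b)$.
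\end{lemma}
\begin{proof}
The usual combinators realize the axioms for $\to$ and $\wedge$. The number $0$
realizes $\bot\to\varphi$, and the rules for $\forall$ leave realizers unchanged. The
introductions for $\vee$ and $\exists$ form a value $[t]$, and the eliminations unpack
it.

By the recursion theorem take $\iota$ with
$\iota_0\cdot m=\iota_1\cdot m=[\pair{m,\iota}]$. Induction on $a$ gives $\iota\rhd a=a$.
Symmetry is given by $e\mapsto e^{-1}:=\pair{e_1,e_0}$. For transitivity take $\tau$
with
\[\tau(e,f)_0\cdot m=[\pair{l,\tau(r,r')}]\qquad\text{if }
e_0\cdot m=[\pair{k,r}]\text{ and }f_0\cdot k=[\pair{l,r'}],\]
and with $\tau(e,f)_1$ defined in the same way from $f_1,e_1$ in place of $e_0,f_0$.
By induction on $b$, if $e\rhd a=b$ and $f\rhd b=c$ then $\tau(e,f)\rhd a=c$.

Let $e\rhd a=b$. From $[\pair{m,r}]\rhd b\in c$ we get $[\pair{m,\tau(e,r)}]\rhd a\in c$.
From $[\pair{m,r}]\rhd c\in a$ we get $[\pair{k,\tau(r,r')}]\rhd c\in b$, where
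$e_0\cdot m=[\pair{k,r'}]$. This is substitution for atomic formulas.

We obtain $\sigma_\varphi$ and the equivalences for bounded quantifiers together, by
induction on $\varphi$. For an entry $(m,c)$ of $a$ we have $[\pair{m,\iota}]\rhd c\in a$.
Conversely, a value realizing $x\in a$ supplies an entry $(m,c)$ and a realizer of
$x=c$, along which $\sigma_\varphi$ transports $\varphi$. These two facts translate
between the bounded and the expanded quantifiers. Substitution for compound
formulas then follows by logic, and Extensionality is the unfolding of $a=b$.
\end{proof}

\paragraph{Levels.}
For an ordinal $\alpha$ let $S_\alpha$ be the shadow with the entries $(0,x)$ for
$d(x)<\alpha$. Its depth is at most $\alpha$. If $\alpha$ is a closed term that
provably denotes an ordinal, then $S_\alpha$ is also the name with this term and
with the entries $(0,c)$ such that $Z\vdash d(\hat c)<\alpha$. We interpret $U_i$ by
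$S_{\kappa_i}$.

\begin{lemma}\label{lem:axioms}
All axioms of $\IZF_R^\omega$ hold, except possibly Replacement and the closure of the
universes under ranges.
\end{lemma}
\begin{proof}
\emph{Separation.} Given $a$ and $\varphi$, let $b$ have the entries $(\pair{m,t},c)$,
where $(m,c)$ is an entry of $a$ and $t\rhd\varphi(c)$. The first reading defines a
shadow of depth at most $d(a)$. The second defines a name with that shadow,
because realizers are provably safe. The map $\pair{m,t}\mapsto\pair{[\pair{m,\iota}],t}$
realizes $\forall x{\in}b\,(x\in a\wedge\varphi)$. The map
$m\mapsto t\mapsto[\pair{\pair{m,t},\iota}]$ realizes $\forall x{\in}a\,(\varphi\to x\in b)$.

\emph{$\in$-induction.} Take $y$ with $y\cdot g\simeq g\cdot(\lambda m.\,y\cdot g)$. If
$g\rhd\forall a\,(\forall x{\in}a\,\varphi(x)\to\varphi(a))$, then $y\cdot g\rhd\varphi(a)$ by
induction on $a$.

\emph{Infinity.} Let $\bar n$ have the entries $(m,\bar m)$ for $m<n$, and let
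$\bar\omega$ have the entries $(n,\bar n)$. Comparing indices with $n$ gives,
effectively in $n$, a realizer of $\overline{n+1}=\bar n\cup\{\bar n\}$. So it holds that
$\bar\omega$ is inductive and that each of its elements is empty or the successor of
one of its elements. By $\in$-induction it is the least inductive set.

\emph{Levels.} One number realizes, for all $\alpha$, that $S_\alpha$ is
supertransitive. Indeed, let $(0,x)$ be an entry of $S_\alpha$. Every entry $(m,y)$ of
$x$ has smaller depth, so $[\pair{0,\iota}]\rhd y\in S_\alpha$. For arbitrary $y$, form
$y'=\{z\in x:z\in y\}$ as above. Its depth is at most that of $x$. A fixed program
turns a realizer of $y\subseteq x$ into some $r\rhd y=y'$, and then
$[\pair{0,r}]\rhd y\in S_\alpha$.

Given $a$ and $b$, let $\alpha=\max(d(a),d(b))+1$. Then $[\pair{0,\iota}]$ realizes both
$a\in S_\alpha$ and $b\in S_\alpha$. So any two sets belong to a supertransitive set,
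and Pairing, Union and Power set follow by Separation. If $a$ and $b$ occur in
entries of $U_i$, then $\alpha<\kappa_i$, so $(0,S_\alpha)$ is an entry of $U_i$. Finally,
$(0,\bar\omega)$ is an entry of $U_i$, and $(0,U_i)$ is an entry of $U_{i+1}$.
\end{proof}

\section{Replacement by pruning}\label{sec:prune}

Suppose that $\forall x{\in}a\,\exists!y\,\varphi$ is realized. Collection in $Z$ gives an
ordinal $\alpha$ below which every safe answer has some witness $y'$. But the name
$y$ that really witnesses the answer may have a much deeper shadow. Uniqueness
connects the two. It yields one number $q$ that realizes $y=y$ and is also safe for
$y=y'$. Being safe for $y=y'$, it must raise an exception before it descends further
into $y$ than $y'$ allows. Being a realizer of $y=y$, it raises none on the entries
of the name $y$. So we can cut $y$ off wherever $q$ raises an exception, and lose
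nothing.

\begin{definition}
For a shadow or name $y$ and a number $q$, define $\pr(y,q)$ by recursion on $y$. Its
entries are the pairs $(m,\pr(z,r))$ such that $(m,z)$ is an entry of $y$ and
$q_0\cdot m=[\pair{k,r}]$ for some $k$. For a name $y$, its term is $\pr(\hat y,q)$.
\end{definition}

This does define a name, since $Z$ proves $q_0\cdot m=[\pair{k,r}]$ whenever that
equation is true.

\begin{lemma}[pruning]\label{lem:prune}
\leavevmode
\begin{enumerate}
\item $Z$ proves that if $q$ is safe for $y=y'$, then $d(\pr(y,q))\le d(y')$.
\item There is a program $\pi$ such that, in both readings, $q\rhd y=y'$ implies
$\pi(q)\rhd y=\pr(y,q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are proved by induction on $y$. Let $(m,z)$ be an entry of $y$ with
$q_0\cdot m=[\pair{k,r}]$. Since $q_0\cdot m\rhd z\in y'$, there is an entry $(k,z')$ of
$y'$ with $r\rhd z=z'$.

For (1), the induction hypothesis gives $d(\pr(z,r))\le d(z')<d(y')$.

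For (2), use the recursion theorem to define a total $\pi$ with
\[\pi(q)_0\cdot m=[\pair{m,\pi(r)}],\qquad\pi(q)_1\cdot m=[\pair{m,\pi(r)^{-1}}]
\qquad\text{if }q_0\cdot m=[\pair{k,r}].\]
By the induction hypothesis, $\pi(r)\rhd z=\pr(z,r)$. Hence
$\pi(q)_0\cdot m\rhd z\in\pr(y,q)$ and $\pi(q)_1\cdot m\rhd\pr(z,r)\in y$. This covers all
entries of $\pr(y,q)$, and all entries of $y$ except those with $q_0\cdot m=0$. In the
first reading those give $\pi(q)_0\cdot m=0$, which is safe. In the second there are
none, since $0$ does not realize $z\in y'$.
\end{proof}

\begin{theorem}\label{thm:sound}
Every theorem of $\IZF_R^\omega$ holds.
\end{theorem}
\begin{proof}
Let $\psi(x,y)$ be $\varphi(x,y)\wedge\forall y'\,(\varphi(x,y')\to y=y')$, where $\varphi$ may
have parameters. Let $U=U_i$ and $\kappa=\kappa_i$. We realize
\[\forall a{\in}U\,\bigl(\forall x{\in}a\,\exists y{\in}U\,\psi(x,y)\ \to\
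\exists b{\in}U\,\forall x{\in}a\,\exists y{\in}b\,\varphi(x,y)\bigr).\]
Together with supertransitivity, this gives the closure of $U$ under ranges.

\emph{The bound.} Work in $Z$, and let $d(a)<\kappa$. Let $\alpha$ be the least
ordinal with the following property: for every entry $(m,c)$ of $a$ and every number
$t$, if $t$ is safe for $\psi(c,y)$ for some $y$ of depth below $\kappa$, then it is safe
for $\psi(c,y')$ for some $y'$ of depth below $\alpha$. As $\kappa$ is inaccessible, $a$
has fewer than $\kappa$ entries, and so $\alpha<\kappa$. The ordinal $\alpha$ is defined from
$a$ and the parameters of $\varphi$.

Suppose that $(m,c)$ is an entry of $a$, that $d(y)<\kappa$, and that $\pair{r,h}$ is safe
for $\psi(c,y)$. Take $y'$ of depth below $\alpha$ such that $\pair{r,h}$ is safe for
$\psi(c,y')$. Then $r$ is safe for $\varphi(c,y')$, so $q=h\cdot r$ is defined and safe for
$y=y'$. By Lemma~\ref{lem:prune},
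\begin{equation}\label{eq:bound}
d(\pr(y,q))<\alpha\qquad\text{and}\qquad
\sigma_\varphi(\pi(q),r)\text{ is safe for }\varphi(c,\pr(y,q)).
\end{equation}

\emph{The realizer.} Given $e$ for the premise, return $[\pair{0,g}]$, where
\[g\cdot m=[\pair{0,\sigma_\varphi(\pi(h\cdot r),r)}]\qquad\text{if }
e\cdot m=[\pair{0,\pair{r,h}}].\]
The witness for $b$ is $S_\alpha$, which occurs in an entry of $U$. Safety follows from
\eqref{eq:bound}.

Now let $a$ be a name with $Z\vdash d(\hat a)<\kappa$, let $e$ realize the premise, and let
$(m,c)$ be an entry of $a$. Then $e\cdot m=[\pair{0,\pair{r,h}}]$, and there is a name $y$
with $Z\vdash d(\hat y)<\kappa$ and $\pair{r,h}\Vdash\psi(c,y)$. Applying the uniqueness
clause to $y$ itself gives $q=h\cdot r\Vdash y=y$. By Lemma~\ref{lem:prune}(2),
\[\sigma_\varphi(\pi(q),r)\Vdash\varphi(c,\pr(y,q)).\]
The hypotheses of \eqref{eq:bound} are provable in $Z$ for $\hat a$, $\hat c$, $\hat y$,
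$r$ and $h$. Therefore $Z\vdash d(\pr(\hat y,q))<\alpha$, and $(0,\pr(y,q))$ is an entry
of the name $S_\alpha$. So $g\cdot m\Vdash\exists y{\in}S_\alpha\,\varphi(c,y)$, as required.

For the Replacement schema, drop the restrictions to $U$ and $\kappa$, along with the
indices $0$ that refer to entries of $U$. The ordinal $\alpha$ then exists by
Collection in $Z$. The remaining axioms and the logic are covered by
Lemmas~\ref{lem:logic} and~\ref{lem:axioms}.
\end{proof}

\section{Negative statements}\label{sec:neg}

On negative formulas the model agrees with its classical metatheory. Call a
formula \emph{negative} if it is built from $\bot$ by conjunction, unbounded
universal quantification, and implications $\varphi\to\theta$ with $\theta$ negative and
$\varphi$ arbitrary.

\begin{lemma}\label{lem:neg}
A negative formula that holds is realized by $0$. For negative $\theta$ and $\theta'$:
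\begin{itemize}
\item $\theta\wedge\theta'$ holds iff both conjuncts hold;
\item $\forall x\,\theta$ holds iff $\theta(a)$ holds for every name $a$;
\item $\varphi\to\theta$ holds iff $\theta$ holds or $\varphi$ does not.
\end{itemize}
In particular $\neg\neg\varphi$ holds iff $\varphi$ holds, for every $\varphi$.
\end{lemma}
\begin{proof}
Use induction on the formula. The implications from left to right are immediate
from Definition~\ref{def:real}. Conversely, by the induction hypothesis the
negative components that hold are realized by $0$. Since $0_0=0_1=0\cdot u=0$ and $0$
is provably safe, it realizes the compound formula.
\end{proof}

\paragraph{Models.}
The \emph{negative translation} of a classical formula writes it with $\bot$, $\wedge$,
$\to$ and $\forall$, and doubly negates its atoms. Let $\Phi$ be a finite set of
sentences of set theory that includes the equality axioms. The proposition
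$\Mod(\Phi)$ says that there is a type $D$, not empty, with relations for membership
and equality, such that:
\begin{itemize}
\item the negative translations of the sentences of $\Phi$ are true in $D$; and
\item if $x:D$ satisfies the translation of ``$x$ is a natural number'', then
$\neg\neg\exists k{:}\N.\ \mathrm{Num}(k,x)$.
\end{itemize}
Here $\mathrm{Num}(k,x)$ is defined by recursion on $k$, and is the translation of
``$x$ is the $k$th numeral''. There is one such proposition for each universe in
which $D$ may lie, and what follows applies to all of them. Under $\EM$ they express
the ordinary notion of an $\omega$-model. The models of \cite{carneiro26} are of this
kind.

\begin{lemma}\label{lem:transfer}
$\ZF+\WF$ proves the following.
\begin{enumerate}
\item If $T^+\vdash\neg\neg\Mod(\Phi)$, then $\Phi$ has an $\omega$-model.
\item If $T^+$ proves the negative translation of a sentence $\chi$ of second-order
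arithmetic, then $\chi$ is true.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sets} and Theorem~\ref{thm:sound}, the set-theoretic reading of every
theorem of $T^+$ holds. Note also that if $k\in\bar\omega$ holds, then $k=\bar n$ holds
for some $n$, by the clause for membership.

(1) By Lemma~\ref{lem:neg}, $\Mod(\Phi)$ holds. So there are names for $D$ and its two
relations of which the defining conditions hold. Let $\mathfrak D$ be the structure
whose elements are the names $c$ such that $c\in D$ holds, with two elements related
when the corresponding formula holds. This structure is a set. By
Lemma~\ref{lem:neg} and induction, a formula is true in $\mathfrak D$ iff its negative
translation, relativized to $D$, holds. Hence $\mathfrak D\models\Phi$.

If $c$ is a natural number of $\mathfrak D$, then $\mathrm{Num}(k,c)$ and $k\in\bar\omega$
hold for some name $k$. So $\mathrm{Num}(\bar n,c)$ holds for some $n$. Unfolding the
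recursion $n$ times shows that $c$ is the $n$th numeral of $\mathfrak D$. The quotient of
$\mathfrak D$ by its equality is therefore an $\omega$-model.

(2) Number quantifiers range over the $\bar n$, up to equality. The atomic sentences of
arithmetic are decided correctly by $\IZF_R$. Each name $Y$ determines the set
$\{n:\bar n\in Y\text{ holds}\}$. Every $X\subseteq\omega$ arises in this way from a name for
a subset of $\bar\omega$: take the term of $\bar\omega$, with the entries $(n,\bar n)$ for
$n\in X$. By Lemma~\ref{lem:neg} and induction on $\chi$, the translation of $\chi$
holds iff $\chi$ is true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noem}]
By assumption $\WF$ is true. It is then true in every $\omega$-model of $\ZF$, since a
descending sequence in such a model would be a real one. Derivability is absolute for
$\omega$-models as well, so (b) follows from Lemma~\ref{lem:transfer}(2).

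(a) Choose a finite $\ZF_0\subseteq\ZF$ that contains enough axioms for this downward
absoluteness of $\WF$. Take it large enough to prove the absoluteness, the soundness of
first-order logic, and that $\WF$ implies Lemma~\ref{lem:transfer}(1) for all $\Phi$. The
theory $\ZF_0+\WF$ is consistent, because it holds in a transitive model of $Z$.

Suppose that $T^+\vdash\neg\neg\Mod(\ZF_0)$. This is a true $\Sigma^0_1$ statement, so
$\ZF_0+\WF$ proves it. Then $\ZF_0+\WF$ proves that $\ZF_0$ has an $\omega$-model, and
that this model satisfies $\WF$. So it proves its own consistency, contrary to
G\"odel's second incompleteness theorem.

(c) By a result of Zwarich, presented in \cite[Section~8]{carneiro26}, the statement
implies the double negation of Markov's principle. It suffices to show that the
instance
\[\forall e{\in}\bar\omega\,\bigl(\neg\neg\exists k{\in}\bar\omega\,K(e,k)\to
\exists k{\in}\bar\omega\,K(e,k)\bigr)\]
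does not hold, where $K(e,k)$ says that program $e$ halts on input $e$ within $k$ steps.
We follow Kreisel's argument \cite{kreisel62}. Suppose that $f$ realizes the instance.
Since $0$ is safe for the premise, $Z$ proves that $(f\cdot e)\cdot0$ is defined, for each
$e$. It is therefore defined, because $Z$ has a transitive model. If $e$ halts, then $0$
realizes the premise by Lemma~\ref{lem:neg}, so $(f\cdot e)\cdot0=[\pair{k,t}]$ with
$K(e,k)$ true. Computing this value and testing $K$ would decide the halting problem.
\end{proof}

\section{Discussion}

\paragraph{The size of the gap.}
With excluded middle, each universe after the second adds an inaccessible cardinal to
the transitive models that the type theory constructs. Without it, all the universes
together fit into a model whose depth is bounded by the rank of $\prec$, a recursive
ordinal. Unique choice does not change this. In particular, an axiom-free proof of
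$\Con(\ZF)$ cannot come from a better definability rule or another class of trees. It
would have to be syntactic, or use an interpretation that does not yield an
$\omega$-model.

\paragraph{Consistency alone.}
Our model shows that $\ZF+\WF$ proves the consistency of $T^+$. This does not bound
the consistency strength of $T^+$ by that of $\ZF$, because $\WF$ implies $\Con(Z)$. The
second half of Carneiro's Question~8.1 therefore stands.

\begin{question}
Does $T$ prove $\Con(\ZF)$? Does $\ZF$ prove $\Con(T)$?
\end{question}

\paragraph{Choice at a fixed level.}
Theorem~\ref{thm:em} eliminates full Replacement at no cost, and choice at the cost of
one universe. In alternative (2) that universe is not needed. To save it in
alternative (1), one would have to continue the constructible hierarchy through the
finite types over $\V_{n-1}$. We expect this to work but have not carried it out.

\end{document}
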